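\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\fdom}{FDOM}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\renewcommand{\phi}{\varphi}

\tikzset{vx/.style={circle,fill,inner sep=0pt,minimum size=5pt}}
\newcommand{\hept}[1]{\begin{tikzpicture}[baseline=0pt,thick]
  \foreach \i in {0,...,6}{\node[vx] (v\i) at ({90-360*\i/7}:0.9) {};}
  \draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v0) #1;
\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
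\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newenvironment{proofclaim}{\noindent\textit{Proof of claim.} }%
  {\strut\hfill$\lozenge$\par\medskip}

\title{A short proof of the $5/2$ bound\\ on the fractional domatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuet, Demaret, La, and Pirot (2025) proved that all but eight connected graphs of minimum degree at least $2$ have fractional domatic number at least $5/2$. We give a short, self-contained proof of this theorem. After two standard reductions, the colouring is built directly: one fifth of the colours go to a well-chosen maximal independent set, and the others come from a random $2$-colouring of a forest on the remaining vertices. The construction also shows that $O(\sqrt n)$ colours suffice for an $n$-vertex graph. This improves on an exponential bound, and answers a question of the same authors up to a constant factor.
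\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if it meets the closed neighbourhood $N[v]$ of every vertex $v$. The \emph{fractional domatic number} $\fdom(G)$ measures how many dominating sets can be packed fractionally into $G$. We use two equivalent descriptions of it.

\paragraph{Dominating $(p:q)$-colourings}
A \emph{$(p:q)$-colouring} $\phi$ gives each vertex $q$ colours from a palette of size $p$. It is \emph{dominating} if, for each colour, the vertices that carry it form a dominating set. Then $\fdom(G)$ is the largest ratio $p/q$ achieved by such a colouring.

\paragraph{Probability distribution}
By drawing a colour at random, one can also view $1/\fdom(G)$ as the least $r$ for which some random dominating set contains each vertex with probability at most $r$.

\subsection*{Graphs of minimum degree $2$}

Let $C_4\cdot C_4$ consist of two $4$-cycles with one common vertex. For $J\subseteq\mathbb{Z}_7$, let $C_7(J)$ be the cycle $v_0v_1\dots v_6$ together with the chords $v_jv_{j+3}$ for $j\in J$. The family $\B$, drawn in Figure~\ref{fig:B}, consists of $C_4$, $K_{2,3}$, $C_4\cdot C_4$, and the five graphs $C_7(J)$ where $J$ is one of
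\begin{equation}\label{eq:J}
  \emptyset,\qquad \{0\},\qquad \{0,1\},\qquad \{0,4\},\qquad \{0,1,4\}.
\end{equation}

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[baseline=0pt,thick]
  \foreach \i in {0,...,3}{\node[vx] (v\i) at ({90*\i}:0.9) {};}
  \draw (v0)--(v1)--(v2)--(v3)--(v0);
\end{tikzpicture}\qquad
\begin{tikzpicture}[baseline=0pt,thick]
  \foreach \i in {0,...,3}{\node[vx] (v\i) at ({90*\i}:0.9) {};}
  \node[vx] (c) at (0,0) {};
  \draw (v0)--(v1)--(v2)--(v3)--(v0) (v1)--(c)--(v3);
\end{tikzpicture}\qquad
\begin{tikzpicture}[baseline=0pt,thick]
  \foreach \i in {0,...,6}{\node[vx] (v\i) at ({90-360*\i/7}:0.9) {};}
  \draw (v0)--(v1)--(v2)--(v3)--(v0)--(v4)--(v5)--(v6)--(v0);
\end{tikzpicture}

\bigskip
\hept{}\qquad
\hept{(v0)--(v3)}\qquad
\hept{(v0)--(v3) (v1)--(v4)}\qquad
\hept{(v0)--(v3) (v4)--(v0)}\qquad
\hept{(v0)--(v3) (v1)--(v4) (v4)--(v0)}
\caption{The eight graphs of $\B$.}
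\label{fig:B}
\end{figure}

McCuaig and Shepherd~\cite{MS} proved that a connected $n$-vertex graph of minimum degree at least $2$ has a dominating set of size at most $2n/5$, unless it belongs to $\B\setminus\{K_{2,3}\}$. Dominating $(5:2)$-colourings were found for cubic graphs by Fujita, Yamashita, and Kameda~\cite{FYK}, and then by Abbas, Egerstedt, Liu, Thomas, and Whalen~\cite{AELTW} for all connected graphs outside $\B$ with minimum degree at least $2$ and no induced $K_{1,6}$. Chuet, Demaret, La, and Pirot~\cite{CDLP} obtained the ratio $5/2$ with no forbidden star, which settled a conjecture of Gadouleau, Harms, Mertzios, and Zamaraev~\cite{GHMZ}.

\begin{thm}[Chuet, Demaret, La, Pirot]\label{thm:main}
If $G$ is a connected graph of minimum degree at least $2$ and $G\notin\B$, then $\fdom(G)\ge 5/2$.
\end{thm}

The proof in~\cite{CDLP} is the only one we know of. It excludes six configurations from a minimal counterexample: cut-vertices, adjacent vertices of degree at least $3$, $4$-cycles, and three configurations of suspended paths. Each step needs its own analysis of the case where the smaller graph falls into $\B$. The last step also needs a lemma on separations of order $2$ and a lemma on colouring long paths. The graphs that survive are coloured by a random process.

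We keep the first two reductions, and replace all the rest with one construction. It produces a dominating set $I$ and a random dominating set $\bD$ such that
\begin{equation}\label{eq:goal}
  \pr{v\in\bD}\le
  \begin{cases}
    1/4 & \text{if } v\in I,\\
    1/2 & \text{if } v\notin I.
  \end{cases}
\end{equation}
This is enough: if we take $I$ with probability $1/5$ and $\bD$ otherwise, then each vertex is used with probability at most $\frac15+\frac45\cdot\frac14=\frac45\cdot\frac12=\frac25$.

The idea is to let $I$ be a maximal independent set. After the two reductions, $G-I$ consists of stars and isolated vertices. In each star, a fair coin selects either the centre or the leaves. This dominates the star, and a vertex of $I$ with neighbours in two stars is left undominated with probability at most $1/4$, so we can afford to add it when that happens. The difficulty lies in the isolated vertices of $G-I$, and two exchange arguments on $I$ resolve it.

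\paragraph{Number of colours}
Problem~1 of~\cite{CDLP} asks for the least $q=q(n)$ such that all $n$-vertex graphs with $\fdom\ge5/2$ have a dominating $(5q:2q)$-colouring. The bounds given there are $\Omega(\sqrt n)$ and $\exp(O(n))$. Our coins need very little independence, and this yields the following, from which $q(n)=\Theta(\sqrt n)$.

\begin{thm}\label{thm:colours}
Let $G\notin\B$ be a connected $n$-vertex graph of minimum degree at least $2$, and let $q$ be a power of $2$ with $4q\ge\sqrt{2n}+3$. Then $G$ has a dominating $(5q:2q)$-colouring.
\end{thm}

\paragraph{Ideas from earlier work}
The two reductions that we keep, and the use of almost dominating colourings of the exceptional graphs, appear in both~\cite{AELTW} and~\cite{CDLP}. Passing to edge-minimal graphs goes back to~\cite{MS}. Selecting vertices at random and then repairing is the classical alteration method~\cite{AS}. It is also how the base case of~\cite{CDLP} is treated, and there some vertices are all rejected with probability $1/5$ and decided by fair coins otherwise; this suggested~\eqref{eq:goal}. Our choice of $I$ is close in spirit to the partitions into a dominating set and a total dominating set of Henning and Southey~\cite{HS}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:colours} use no result of these works.

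\subsection*{Outline and terminology}

Graphs are finite and simple. A \emph{$2$-vertex} has degree $2$, and a \emph{$3^+$-vertex} has degree at least $3$. A \emph{star} is a graph $K_{1,k}$ with $k\ge1$; it is \emph{large} if $k\ge2$. A graph is \emph{good} if it has a dominating $(5q:2q)$-colouring for some $q\ge1$. It is \emph{reduced} if it is $2$-connected, has no two adjacent $3^+$-vertices, and is neither $C_7$ nor $K_{2,k}$ for any $k\ge2$.

Section~\ref{sec:reduced} contains the construction, which shows that reduced graphs are good. In Section~\ref{sec:general} we deduce Theorem~\ref{thm:main}. We count the colours in Section~\ref{sec:discussion}, and end with a question in Section~\ref{sec:open}.

\section{Lower bound on \texorpdfstring{$\fdom$}{FDOM} of reduced graphs}
\label{sec:reduced}

\subsection{Preliminary definitions}

Throughout this section, $G$ is a reduced graph. It has the following property.
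\begin{equation}\label{eq:nested}
  \text{If all neighbours of $u$ are $2$-vertices, then $N(u)\not\subseteq N(v)$ for every $v\ne u$.}
\end{equation}
Indeed, otherwise $N[u]\cup\{v\}$ induces some $K_{2,k}$ in which only $v$ can have further neighbours. Since $v$ is not a cut-vertex, this would give $G=K_{2,k}$.

Let $I$ be a maximal independent set of $G$, that is, an independent dominating set. A vertex of degree at least $2$ in $G-I$ also has a neighbour in $I$, so it is a $3^+$-vertex of $G$. No two such vertices are adjacent, so every component of $G-I$ is a star or an isolated vertex. We write $W(I)$ for the set of isolated vertices of $G-I$, and call $I$ \emph{admissible} if all neighbours in $G$ of the vertices of $W(I)$ are $2$-vertices.

\subsection{Choice of the independent set}

\begin{lemma}\label{lem:I}
$G$ has an admissible maximal independent set $I$ such that, for every $w\in W(I)$,
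\begin{enumerate}[label={\rm(\roman*)}]
  \item $w$ has no common neighbour with a leaf of a large star of $G-I$;
  \item some vertex $a(w)$ of a star of $G-I$ satisfies $N(a(w))\cap I\subseteq N(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that an admissible set exists. Fix a cycle $C$ of $G$ and orient it. Let $f(v)$ be the successor of $v$ on $C$ if $v\in V(C)$, and a neighbour of $v$ closer to $C$ otherwise. Thus $f(f(v))\ne v$ for all $v$. The set $S\coloneqq\{f(v):\deg(v)\ge3\}$ consists of $2$-vertices. If $x=f(u)$ and $y=f(v)$ were adjacent, with $u$ and $v$ two $3^+$-vertices, then $N(x)=\{u,y\}$ would force $f(x)=y$, and likewise $f(y)=x$, which is impossible. So $S$ extends to a maximal independent set. That set contains no $3^+$-vertex, hence it is admissible.

Now choose an admissible $I$ with $|W(I)|$ minimum, and let $w\in W(I)$. No maximal independent set $I'$ satisfies $W(I')\subseteq W(I)\setminus\{w\}$, since it would be admissible too.

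(i) Suppose that $y$ is a common neighbour of $w$ and of a leaf $x$ of a large star with centre $c$. Then $y\in I$ and $N(y)=\{w,x\}$. As $c$ is a $3^+$-vertex, $N(x)=\{c,y\}$. The set $I'\coloneqq(I\setminus\{y\})\cup\{x\}$ is independent, and it is dominating because $w$ has a second neighbour in $I$. In $G-I'$, the vertices $w$ and $y$ are adjacent and $c$ still has a leaf. So $W(I')=W(I)\setminus\{w\}$, a contradiction.

(ii) The set $I'\coloneqq(I\setminus N(w))\cup\{w\}$ is independent. The graph $G-I'$ contains all edges of $G-I$, as well as the edge from each $y\in N(w)$ to its neighbour other than $w$. So its isolated vertices lie in $W(I)\setminus\{w\}$, and therefore $I'$ fails to dominate some vertex $x$. We have $x\notin I\cup\{w\}$ and $N(x)\cap I\subseteq N(w)$. If $x\in W(I)$, then $N(x)\subseteq N(w)$, contrary to~\eqref{eq:nested}. Hence $x$ lies in a star, and we set $a(w)\coloneqq x$.
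\end{proof}

We call $a(w)$ the \emph{anchor} of $w$. It has a neighbour $y\in I$, and every such $y$ satisfies $N(y)=\{a(w),w\}$. Hence \emph{distinct vertices have distinct anchors}, and by~(i), \emph{no anchor is a leaf of a large star}.

\subsection{The random dominating set}

\begin{prop}\label{prop:reduced}
Every reduced graph $G$ is good.
\end{prop}

\begin{proof}
Take $I$ and the anchors from Lemma~\ref{lem:I}. Let $W_0$ be the set of vertices of $W(I)$ that lie on a $5$-cycle of $G$, and let $W_1\coloneqq W(I)\setminus W_0$. Let $F$ be the forest obtained from $G-I$ by adding the edge $w\,a(w)$ for every $w\in W_1$. A component of $F$ is either a vertex of $W_0$, or a star of $G-I$ with some (possibly no) vertices of $W_1$ attached as leaves.

The bipartition of each component splits it into two \emph{sides}, one of which is empty for a vertex of $W_0$. Two vertices of the same component are \emph{alike} if they are on the same side, and \emph{opposite} otherwise. Within a star of $G-I$, opposite vertices are adjacent, and distinct alike vertices are leaves of a large star. A vertex of $I$ is \emph{free} if it has two opposite neighbours. Neighbourhoods are always taken in $G$.

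\begin{claim}\label{cl:nonfree}
If $y\in I$ is not free, then it has neighbours in two different components of $F$.
\end{claim}

\begin{proofclaim}
Otherwise, all neighbours of $y$ are alike. If none of them is in $W(I)$, then they are leaves of one large star. They are then $2$-vertices adjacent to its centre, contrary to~\eqref{eq:nested}. So $N(y)=\{w,v\}$ with $w\in W(I)$, and $w\in W_1$ since $w$ is not alone in its component. If $v\in W_1$, then the anchors $a(v)$ and $a(w)$ are distinct and alike, so they are leaves of a large star, which is impossible. If $v$ lies in a star, then it is opposite to $a(w)$, hence adjacent to it. Now $w$, $y$, $v$, $a(w)$, and a common neighbour of $a(w)$ and $w$ form a $5$-cycle, contrary to $w\in W_1$.
\end{proofclaim}

\begin{claim}\label{cl:helpers}
We can assign to each $w\in W_1$ two distinct neighbours $y_w$ and $z_w$ so that $y_w$ is free, and no free vertex is assigned to two vertices of $W_1$.
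\end{claim}

\begin{proofclaim}
Let $y_w$ be a common neighbour of $w$ and $a(w)$. It is free, and $w$ is its only neighbour in $W_1$. If $z_w=z_{w'}$ is free for some $w\ne w'$, then its two neighbours $w$ and $w'$ are opposite, so their anchors are adjacent. It therefore suffices to ensure that $z_w\ne z_{w'}$ whenever $a(w)$ and $a(w')$ are adjacent.

Since no anchor is a leaf of a large star, two adjacent anchors form a whole component of $G-I$. So these pairs $\{w,w'\}$ are disjoint, and we may treat each one separately. We can pick distinct vertices $z_w\in N(w)\setminus\{y_w\}$ and $z_{w'}\in N(w')\setminus\{y_{w'}\}$, unless both sets are the same singleton $\{z\}$. In that case $N(z)=\{w,w'\}$, so by Lemma~\ref{lem:I}(ii) each of the two anchors has only one neighbour in $I$. Then $w,y_w,a(w),a(w'),y_{w'},w',z$ is a cycle of $2$-vertices, and $G=C_7$, a contradiction.
\end{proofclaim}

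Toss independent fair coins, one for each component of $F$ and one spare coin. We build $\bD\coloneqq\bX\cup\bY\cup\bZ$ in three steps.
\begin{enumerate}[label=(\arabic*)]
  \item The coin of each component selects one of its two sides. Let $\bX$ be the union of the selected sides.
  \item Let $\bY$ be the set of vertices of $I$ with no neighbour in $\bX$.
  \item For each $w\in W_1$ not dominated by $\bX\cup\bY$, put one neighbour of $w$ into $\bZ$. If $z_w$ is not free, take $y_w$. If $z_w$ is free, let the spare coin decide between $y_w$ and $z_w$.
\end{enumerate}

The set $\bD$ is always dominating. Indeed, the three steps take care of the stars, of $I$, and of $W_1$ respectively. A vertex $w\in W_0$ lies on a $5$-cycle $w,y,x,x',y'$, where $y,y'$ are $2$-vertices of $I$, and so $xx'$ is an edge of a star. One of $x$ and $x'$ is outside $\bX$, say $x$, and then $w\in\bX$ or $y\in\bY$.

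Let us check~\eqref{eq:goal}. A vertex outside $I$ can only belong to $\bX$, which happens with probability $1/2$. A vertex of $I$ that is not free can only belong to $\bY$, which happens with probability at most $1/4$ by Claim~\ref{cl:nonfree}. A free vertex can only belong to $\bZ$, and by Claim~\ref{cl:helpers} at most one vertex $w\in W_1$ can put it there.
\begin{itemize}
  \item If $z_w$ is free, this requires $w\notin\bX$ and a given value of the spare coin.
  \item If $z_w$ is not free, write $N(z_w)=\{w,v\}$. This requires $w\notin\bX$ and $z_w\notin\bY$, that is, $w\notin\bX$ and $v\in\bX$. By Claim~\ref{cl:nonfree}, $w$ and $v$ are in different components of $F$.
\end{itemize}
In both cases the probability is at most $1/4$, which proves~\eqref{eq:goal}.

Finally, let $4q$ be the number of outcomes of the coins. List the $4q$ corresponding values of $\bD$, followed by $q$ copies of $I$. By~\eqref{eq:goal}, each vertex lies in at most $2q$ of these $5q$ dominating sets. Adding it to further sets until it lies in exactly $2q$, we obtain a dominating $(5q:2q)$-colouring.
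\end{proof}

\begin{rk}
On the $8$-cycle $v_0v_1\dots v_7$, one can take $I=\{v_1,v_4,v_7\}$, so that $W_1=\{v_0\}$, and $a(v_0)=v_2$. Then $F$ consists of the paths $v_0v_2v_3$ and $v_5v_6$. The vertex $v_1$ is free, and it is used to dominate $v_0$ exactly when $v_0\notin\bX$ and $v_6\in\bX$.
\end{rk}

\section{Lower bound on \texorpdfstring{$\fdom$}{FDOM} in the general case}
\label{sec:general}

\subsection{Technical tools}

Two lemmas handle the graphs close to $\B$. We abbreviate the set of colours $\{i,j\}$ to $ij$. In a $(5q:2q)$-colouring $\phi$, the \emph{gain} of a vertex $v$ is $|\phi(N[v])\setminus\phi(v)|/q$, where $\phi(N[v])$ is the set of colours that appear on $N[v]$. Thus $\phi$ is dominating exactly when all gains equal $3$. Replacing each colour with $t$ copies multiplies $q$ by $t$ and preserves the gains.

\begin{lemma}\label{lem:almost}
For $k\ge4$, the graph $K_{2,k}$ has a dominating $(5:2)$-colouring. Moreover, if $B\in\B$ is $2$-connected and $v\in V(B)$, then $B$ has a $(5:2)$-colouring in which all vertices other than $v$ have gain $3$, while $v$ has gain $1$ if $B=C_4$, and gain at least $2$ otherwise.
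\end{lemma}

\begin{proof}
Let $K_{2,k}$ have parts $\{a,b\}$ and $\{z_1,\dots,z_k\}$. Give $12$ to $a$ and $45$ to $b$, and colour the other part as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & colours of $z_1,\dots,z_k$ & gains below $3$\\
\midrule
$k=2$ & $13,\ 23$ & $a$ has gain $1$\\
$k=3$ & $13,\ 23,\ 34$ & $a$ has gain $2$\\
$k=3$ & $13,\ 23,\ 45$ & $z_3$ has gain $2$\\
$k\ge4$ & $13,\ 23,\ 34,\ 35,\dots,35$ & none\\
\bottomrule
\end{tabular}
\end{center}
By symmetry, this covers every vertex of $C_4=K_{2,2}$ and of $K_{2,3}$. The other $2$-connected members of $\B$ have a spanning $7$-cycle, which we colour $12,34,15,23,14,25,34$, starting at $v$.
\end{proof}

\begin{lemma}\label{lem:super}
If a $2$-connected graph $G\notin\B$ has a spanning subgraph in $\B$, then $G$ has a dominating $(5:2)$-colouring.
\end{lemma}

\begin{proof}
Any three cyclically consecutive terms of $12,34,15,23,45$ cover all five colours. So it suffices to partition $V(G)$ into three or five cyclically ordered parts, in such a way that each vertex has a neighbour in the previous part and in the next one: we then give the $i$-th term to the $i$-th part. The graph $G$ is spanned by $K_{2,2}$, $K_{2,3}$, $C_7$, or $C_4\cdot C_4$.

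\paragraph{Case 1.} $G$ is spanned by $K_{2,k}$ with $k\in\{2,3\}$, labelled as above. As $G\notin\B$, it has a further edge. By symmetry, either this edge is $ab$ and we take $(a\mid b\mid z_1,\dots,z_k)$, or $k=3$, the edge is $z_1z_2$, and we take $(a\mid z_1\mid z_2\mid b\mid z_3)$.

\paragraph{Case 2.} $G$ is spanned by a cycle $v_0v_1\dots v_6$. If it has a chord of the form $v_jv_{j+2}$, say $v_0v_2$, take $(v_0,v_4\mid v_2,v_5\mid v_1,v_3,v_6)$. Otherwise $G=C_7(J)$ for some $J$. Up to translation in $\mathbb{Z}_7$, the list~\eqref{eq:J} contains all independent sets of the cycle $0,2,4,6,1,3,5$. As $G\notin\B$, two elements of $J$ therefore differ by $2$, say $0,2\in J$. Take $(v_0\mid v_1,v_3\mid v_2,v_4\mid v_5\mid v_6)$.

\paragraph{Case 3.} $G$ is spanned by $C_4\cdot C_4$, with cycles $ca_1ba_2$ and $ca_1'b'a_2'$. Since $c$ is not a cut-vertex of $G$, we may assume by symmetry that $a_1a_1'$, $a_1b'$, or $bb'$ is an edge. The first creates a spanning $7$-cycle, and Case~2 applies. For the second, take $(c,a_1\mid a_2,b'\mid b,a_1',a_2')$. For the third, take $(c\mid a_1,a_2\mid b\mid b'\mid a_1',a_2')$.
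\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We show that every connected graph outside $\B$ of minimum degree at least $2$ is good. Let $\Gamma$ be a counterexample with as few edges as possible.

Suppose first that $\Gamma$ has a cut-vertex. Call a block of $\Gamma$ \emph{weak} if it is a $4$-cycle containing only one cut-vertex of $\Gamma$. Each block $B$, taken on its own, has a $(5q:2q)$-colouring in which the cut-vertices of $\Gamma$ have gain at least $2$ (or gain $1$ if $B$ is weak), and the other vertices have gain $3$.
\begin{itemize}
  \item If $B=K_2$, both its vertices are cut-vertices of $\Gamma$, and we colour them $12$ and $34$.
  \item If $B$ is $2$-connected and $B\notin\B$, then $B$ is good by the minimality of $\Gamma$.
  \item If $B=C_4$ contains distinct cut-vertices $u$ and $v$, apply Lemma~\ref{lem:almost} once to $u$ and once to $v$, with disjoint palettes. The union is a $(10:4)$-colouring in which $u$ and $v$ have gain $(1+3)/2=2$, and the other two vertices have gain $3$.
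  \item For any other block $B\in\B$, apply Lemma~\ref{lem:almost} to a cut-vertex of $\Gamma$ in $B$.
\end{itemize}
After copying colours, all blocks use the same $q$. Assemble them one at a time, so that each new block meets the union of the previous ones in a single vertex $v$. Permute the colours of the new block so that the two colourings agree on $v$, and so that the sets of further colours that they show on $N(v)$ overlap as little as possible. There are $3q$ further colours, so the two gains at $v$ add up, to a maximum of $3$. No other gain changes. In the end every vertex has gain $3$, unless some cut-vertex lies in exactly two blocks and both are weak. So either $\Gamma$ is good or $\Gamma=C_4\cdot C_4$, a contradiction.

Hence $\Gamma$ is $2$-connected. If an edge $e$ joins two $3^+$-vertices, then $\Gamma-e$ is connected, has minimum degree at least $2$, and is not good. By minimality $\Gamma-e\in\B$, and then $\Gamma$ is good by Lemma~\ref{lem:super}. So there is no such edge. Finally, $\Gamma$ is not one of $C_7,K_{2,2},K_{2,3}$, which are in $\B$, and it is not $K_{2,k}$ with $k\ge4$ by Lemma~\ref{lem:almost}. Thus $\Gamma$ is reduced, which contradicts Proposition~\ref{prop:reduced}.
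\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof of Proposition~\ref{prop:reduced} never looks at more than two coins at a time when it bounds a probability. We can therefore save colours with the standard construction of pairwise independent bits (see~\cite{AS}). Hadamard designs are used to a similar end in~\cite{CDLP}, for a special case of their base case.

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Fix $n\ge3$ and $q$ as in the statement, and write $4q=2^m$. Note that $q\ge2$.

Consider first a reduced graph on at most $n$ vertices. The set $\bD$ is dominating for every outcome of the coins. To prove~\eqref{eq:goal}, we only used that the coins are fair, that the spare coin is independent of each other coin, and that for each non-free vertex of $I$, the coins of the two components given by Claim~\ref{cl:nonfree} are independent. These pairs of components are the edges of an auxiliary graph, which has at most $n$ edges. Its chromatic number $k$ satisfies $\binom k2\le n$, so $k+1\le\sqrt{2n}+2\le2^m-1$.

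We may thus give distinct non-zero vectors of $\mathbb{F}_2^m$ to its $k$ colour classes and to the spare coin. Draw $\omega\in\mathbb{F}_2^m$ uniformly at random, and let each coin show the inner product of its vector with $\omega$. Every coin is fair, and two coins with distinct vectors are independent. So~\eqref{eq:goal} holds with $4q$ equally likely outcomes, and we obtain a dominating $(5q:2q)$-colouring as before.

Now repeat the proof of Theorem~\ref{thm:main} for graphs on at most $n$ vertices, with this fixed $q$ in the definition of a good graph. That proof only passes to subgraphs. Its explicit colourings are $(5:2)$- or $(10:4)$-colourings, and these scale up because $q$ is even.
\end{proof}

If $\fdom(G)\ge5/2$, then every component of $G$ has minimum degree at least $2$ and lies outside $\B$, since the members of $\B$ have $\fdom<5/2$~\cite{CDLP}. Applying Theorem~\ref{thm:colours} to all components with the same $q$ gives
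\[
  q(n)\le\frac{\sqrt{2n}+3}{2}.
\]
This matches the lower bound $q(n)=\Omega(\sqrt n)$ of~\cite{CDLP} up to a constant factor.

\section{Open problems}
\label{sec:open}

We have not tried to optimise that factor, which leaves the following question.

\begin{problem}
Does $q(n)/\sqrt n$ converge, and if so, to which limit?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AELTW}
W.~Abbas, M.~Egerstedt, C.-H.~Liu, R.~Thomas, and P.~Whalen.
Deploying robots with two sensors in $K_{1,6}$-free graphs.
\emph{Journal of Graph Theory}, 82:236--252, 2016. arXiv:1308.5450.

\bibitem{AS}
N.~Alon and J.~H.~Spencer.
\emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{CDLP}
Q.~Chuet, H.~Demaret, H.~La, and F.~Pirot.
Fractional domatic number and minimum degree.
arXiv:2508.19617, 2025.

\bibitem{FYK}
S.~Fujita, M.~Yamashita, and T.~Kameda.
A study on $r$-configurations---a resource assignment problem on graphs.
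\emph{SIAM Journal on Discrete Mathematics}, 13:227--254, 2000.

\bibitem{GHMZ}
M.~Gadouleau, N.~Harms, G.~B.~Mertzios, and V.~Zamaraev.
Graphs with minimum fractional domatic number.
\emph{Discrete Applied Mathematics}, 343:140--148, 2024.

\bibitem{HS}
M.~A.~Henning and J.~Southey.
A note on graphs with disjoint dominating and total dominating sets.
\emph{Ars Combinatoria}, 89:159--162, 2008.

\bibitem{MS}
W.~McCuaig and B.~Shepherd.
Domination in graphs with minimum degree two.
\emph{Journal of Graph Theory}, 13:749--762, 1989.

\end{thebibliography}

\end{document}
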